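\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nv}{\mathrm{v}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{On creating convexity in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subset $A$ of a Riemannian manifold, let $\conv_k(A)$ be the union of the geodesic convex hulls of all $k$-tuples of points of $A$. After the solution of Talagrand's convexity problem, Song asked whether there is a universal integer $q$ such that, on every weighted $n$-manifold of mass one with nonnegative Bakry--\'Emery Ricci curvature, $\conv_q(A)$ contains a convex set of measure $q^{-n}$ whenever $A$ has measure at least $1-1/q$. We show that the answer is no. There are counterexamples on spheres with nonnegative sectional curvature and positive Ricci curvature, equipped with their volume measure, and on arbitrarily small perturbations of Gaussian space. For general weighted manifolds, even $\exp(n^{1/40})$ points may fail to create a convex set of measure $n^{-n/40}$. The proofs apply Johnston's method of exceedances of empirical coordinate measures to a randomly perturbed metric.
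\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Background}
A subset $K$ of a complete Riemannian manifold $(M,g)$ is \emph{convex} if it contains every minimising geodesic between any two of its points. We write $\Conv(A)$ for the smallest convex set containing $A$, and set
\begin{align*}
\conv_k(A) := \bigcup_{p_1,\ldots,p_k \in A} \Conv(\{p_1,\ldots,p_k\}).
\end{align*}
In Euclidean space this is the set of convex combinations of $k$ elements of $A$. By Carath\'eodory's theorem it is then the entire convex hull as soon as $k$ exceeds the dimension.

Talagrand \cite{Tal} asked whether a number of operations that does not depend on the dimension suffices to create a large convex set out of an arbitrary large set. For the standard Gaussian measure $\gamma_n$ on $\R^n$ this is now known to be the case.

\begin{thm}[Hua, Song and Tudose \cite{HST}] \label{thm:HST}
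If $A \subseteq \R^n$ is closed and $\gamma_n(A) > 5/6$, then $4(A+A+A)$ contains a symmetric convex body $K$ with $\gamma_n(K) \geq 1/2$.
\end{thm}

Sums and dilations have no meaning on a manifold, and Johnston \cite{Joh} proved that Theorem \ref{thm:HST} becomes false if $4(A+A+A)$ is replaced by $\conv_k(A)$ for any fixed $k$. However, the theorem does show that $\conv_3(A)$ contains the convex set $K/12$, whose measure is at least $12^{-n}/2$. This consequence involves only geodesics and measure. Song asked whether it is explained by curvature. Recall that a measure $\mu = e^{-f}\mathrm{d}\vol_g$, with $f$ smooth, has Bakry--\'Emery Ricci curvature $\Ric_\mu := \Ric_g + \Hess_g f$.

\begin{problem}[Song's Riemannian convexity problem {\cite[Problem 0.8]{Song}}] \label{prob:song}
Is there a universal integer $q$ with the following property? Let $(M,g,\mu)$ be a complete weighted $n$-manifold, possibly with convex boundary, with $\Ric_\mu \geq 0$ and $\mu(M)=1$. Then for every closed $A \subseteq M$ with $\mu(A) \geq 1-1/q$, the set $\conv_q(A)$ contains a convex set $K$ with $\mu(K) \geq q^{-n}$.
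\end{problem}

The first special case singled out in \cite{Song} is that of a manifold of positive Ricci curvature with its volume measure. Our main result gives a negative answer already in this case.

\begin{thm} \label{thm:main}
Let $k \geq 1$, $\varepsilon \in (0,1]$ and $n \geq Ck\varepsilon^{-3}$. There is a smooth metric on the sphere $S^n$, with nonnegative sectional curvature, positive Ricci curvature and normalised volume measure $\mu$, and there is a closed set $A$ with $\mu(A) \geq 1-e^{-k}$, such that every convex set $K \subseteq \conv_k(A)$ satisfies $\mu(K) < \varepsilon^n$.
\end{thm}

Here $C$ is a universal constant. Taking $k=q$ and $\varepsilon = 1/q$, we see that the statement in Problem \ref{prob:song} fails in every dimension $n \geq Cq^4$. For fixed $\varepsilon$, the number of points needed grows at least linearly in $n$, whereas three points suffice in Gaussian space.

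Our second result says that the Gaussian statement is itself unstable. It is destroyed by an arbitrarily small change of the metric, with the measure left as it is.

\begin{thm} \label{thm:gauss}
Let $k \geq 1$, $\varepsilon \in (0,1]$, $\delta \in (0,1/2]$ and $n \geq Ck^2\delta^{-2}\varepsilon^{-10}$. Let $g_0$ be the Euclidean metric on $\R^n$. There is a smooth metric $g = Wg_0$, equal to $g_0$ outside a compact set, with
\begin{align*}
|W-1|,\ |\nabla W|,\ \|\nabla^2 W\|_{\mathrm{op}} \leq \delta \qquad \text{and} \qquad \Ric_{\gamma_n} \geq (1-\delta) g,
\end{align*}
and there is a closed set $A$ with $\gamma_n(A) \geq 1-e^{-k}$, such that in $(\R^n,g)$ every convex set $K \subseteq \conv_k(A)$ satisfies $\gamma_n(K) < \varepsilon^n$.
\end{thm}

In view of Carath\'eodory's theorem, one might hope to repair Problem \ref{prob:song} by allowing $n+1$ points. Our third result shows that no polynomial number of points is enough.

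\begin{thm} \label{thm:exp}
For every $n \geq C$ there are a complete smooth metric $g$ on $\R^n$, a Gaussian probability measure $\mu$ with $\Ric_\mu > 0$, and a closed set $A$ with $\mu(A) \geq 1 - \exp(-n^{1/40})$, such that for every integer
\begin{align*}
1 \leq k \leq \exp(n^{1/40}),
\end{align*}
every convex set $K \subseteq \conv_k(A)$ satisfies $\mu(K) < n^{-n/40}$.
\end{thm}

In all three theorems we bound the measure of the closure $\overline{K}$, so $K$ need not be assumed measurable.

\subsection{Overview of our proof} \label{sec:outline}
Our strategy comes from Johnston \cite{Joh}. He describes a vector by the empirical measure of its coordinates, and takes $A$ to be a set of vectors whose empirical measure is typical, an idea which goes back to \cite{Tal}. He then studies the \emph{exceedance}, which is the proportion of coordinates lying above a fixed level. On $\conv_k(A)$ the exceedance has an upper bound. On the other hand, a probabilistic argument finds in every large convex set many more than $k$ vectors whose average violates this bound.

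In flat Gaussian space, Theorem \ref{thm:HST} prevents any such argument from reaching convex sets of measure $q^{-n}$. We use the freedom to choose the metric in order to force even these small sets to contain suitable points.

We work in $\R^N \times \R^m$, with points $z = (x,y)$, projection $\pr(z) := x$ and closed unit ball $B$. For $Q \subseteq \R^N$ let $\nv(Q) := \vol(Q)/\vol(B^N)$, where $B^N$ is the closed unit ball of $\R^N$. The empirical coordinate measure and the exceedance of $z$ are formed from the last $m$ coordinates:
\begin{align*}
\nu_z := \frac1m \sum_{j=1}^m \delta_{y_j}, \qquad \Exc_t(z) := \nu_z((t,\infty)).
\end{align*}
Given $k \geq 1$ and $\lambda \in (0,1]$, we take parameters
\begin{align} \label{eq:param}
m = 32k, \quad N \geq Ck\lambda^{-3}, \quad \rho = 10^{-8}\lambda^2, \quad 0 < \eta \leq 10^{-3}, \quad 0 \leq \kappa \leq 10^{-3}\rho .
\end{align}
With a universal constant $c_0 \in (0,1]$ fixed in Section \ref{sec:model}, we put
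\begin{align} \label{eq:A0}
\sigma := \frac{c_0\eta\rho^2\lambda}{5120\, m}, \qquad A_0 := \Big\{ z \in B : \int |t| \, \nu_z(\mathrm{d}t) \leq \sigma \Big\}.
\end{align}

In Section \ref{sec:random} we construct a \emph{model metric} on $\R^{N+m}$ from these data. We scatter balls of radius $\rho$ at random in $\R^N$, and give each ball one of $m$ colours. While $x$ is in a ball of colour $j$, a geodesic feels a weak force, proportional to $\eta$, in the negative $y_j$-direction. A geodesic with prescribed endpoints therefore bulges in the positive $y_j$-direction. The parameter $\kappa$ adds a small amount of positive curvature everywhere.

The balls are so sparse that the convex hull of $k$ points sees at most a quarter of the colours. The remaining coordinates behave much as they do in flat space, and this gives the first half of the argument.

\begin{thm} \label{thm:upper}
In the model metric, every $z \in \conv_k(A_0)$ satisfies $\Exc_{8\sigma}(z) \leq 1/2$.
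\end{thm}

The balls are also so numerous that a convex set with a large projection sees every colour. For each $j$ it must then contain a point at which $y_j$ is very large, and a geodesic average of these $m$ points has high exceedance. For this half of the argument it is enough that the set be \emph{weakly convex}, meaning that it contains at least one minimising geodesic between any two of its points.

\begin{thm} \label{thm:lower}
In the model metric, let $K \subseteq \Conv(A_0)$ be weakly convex with $\nv(\pr \overline{K}) \geq \lambda^N$. Then $K$ contains a point $z$ with $\Exc_{8\sigma}(z) \geq 3/4$.
\end{thm}

It remains to find a measure for which $A_0$ is large. For Theorem \ref{thm:main} we collapse a sphere onto a convex subset of the model.

\begin{prop} \label{prop:sphere}
Let $d = N+m$, and take $\kappa = 2\eta = 10^{-3}\rho/d$ in \eqref{eq:param}. There are a Riemannian manifold $\Sigma$ diffeomorphic to $S^{d+2}$, with nonnegative sectional curvature, positive Ricci curvature and normalised volume $\mu$, a continuous map $\Pi:\Sigma \to B$, and a closed set $A \subseteq \Sigma$, such that:
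\begin{enumerate}
\item[(a)] $\mu(A) \geq 1-e^{-k}$;
\item[(b)] $\mu\big((\pr \circ\, \Pi)^{-1}(Q)\big) \leq 2^{d+3}\, \nv(Q)$ for every compact $Q \subseteq B^N$;
\item[(c)] if $K \subseteq \conv_k(A)$ is convex, then $\Pi(K)$ is a weakly convex subset of $\conv_k(A_0)$ in the model metric.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:upper} and \ref{thm:lower} and Proposition \ref{prop:sphere}]
Take $\lambda = \varepsilon/10$, $m = 32k$ and $N = n-m-2$. If the constant in Theorem \ref{thm:main} is large enough, then $N$ satisfies \eqref{eq:param} and $m+2 \leq \lambda n$. Let $\Sigma$ and $A$ be given by Proposition \ref{prop:sphere}, and let $K \subseteq \conv_k(A)$ be convex.

By (c) and Theorem \ref{thm:upper}, the weakly convex set $\Pi(K)$ has no point of exceedance greater than $1/2$. Theorem \ref{thm:lower} therefore gives $\nv(\pr \overline{\Pi(K)}) < \lambda^N$. Since $\lambda^{-\lambda} \leq e^{1/e} < 3/2$, we have $\lambda^N \leq (3\lambda/2)^n$, and (b) yields
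\begin{align*}
\mu(\overline{K}) \leq 2^{n+1}\lambda^N \leq 2(3\varepsilon/10)^n < \varepsilon^n .
\end{align*}
This is the required bound.
\end{proof}

Theorem \ref{thm:gauss} follows from the same model with $\kappa=0$. For Theorem \ref{thm:exp} we put the colours in order, and let a ball of colour $j$ act only where $y_{j-1}$ is already large. In the hull of $k$ points, the number of active balls then halves from one colour to the next, so only $O(\log k)$ coordinates can be large. A large convex set still contains a point at which all $m$ coordinates are large.

\subsection{Further discussion and related work}
The constants in Theorem \ref{thm:HST} have since been improved. When $\gamma_n(A) > 2/3$, Mazhar \cite{Maz} finds a convex set of measure $1/2$ in $A+A+A$, and Ercan \cite[Corollary 15.10]{Erc} finds one in $2\conv_3(A)$. In the negative direction, Talagrand \cite{Tal} showed that two summands are not enough, and the theorem of Johnston \cite{Joh} excludes convex sets of constant measure from $\conv_k(A)$ for $k$ up to order $\sqrt{\log\log n}$. These results concern flat Gaussian space, where Problem \ref{prob:song} has a positive answer. We know of no earlier counterexample to Problem \ref{prob:song}.

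Geodesic convex hulls are known to behave differently from Euclidean ones. Lytchak and Petrunin \cite{LP} showed that in a generic manifold of dimension at least three, a connected convex set either lies in a geodesic or has nonempty interior. Goodwin \cite{Goo} gives three points in a Hadamard space whose closed convex hull is not compact. Large hulls of few points only enlarge $\conv_k(A)$, however. A counterexample requires a metric in which the hulls of few points stay small, while the hulls of all sets of moderate volume grow.

We have not optimised the exponents in our theorems. Our examples rely on curvature, so they do not decide the other special case mentioned in \cite{Song}, that of a log-concave measure on flat $\R^n$.

\subsection{Overview}
The article is organised as follows.
\begin{itemize}
\item Section \ref{sec:geo} collects facts about nearly Euclidean conformal metrics.
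\item Section \ref{sec:random} constructs the model metric.
\item Section \ref{sec:bounds} proves Theorems \ref{thm:upper} and \ref{thm:lower}.
\item Section \ref{sec:sphere} proves Proposition \ref{prop:sphere}, which completes the proof of Theorem \ref{thm:main}.
\item Sections \ref{sec:gauss} and \ref{sec:exp} prove Theorems \ref{thm:gauss} and \ref{thm:exp}.
\end{itemize}
The letters $c$ and $C$ stand for small and large positive universal constants, whose values may vary. The symbols $|\cdot|$, $\langle\cdot,\cdot\rangle$, $\dist$, $\nabla$, $\nabla^2$ and $\Delta$ have their Euclidean meaning, and $\co$ denotes the Euclidean convex hull. Convexity of subsets of $\R^N$ is always Euclidean.

\section{Nearly Euclidean conformal metrics} \label{sec:geo}

\subsection{Geodesics as trajectories}
Fix a smooth nonincreasing function $\zeta:\R \to [0,1]$ with $\zeta = 1$ on $(-\infty,3]$ and $\zeta=0$ on $[4,\infty)$. Let $U$ be a smooth function on $\R^{N+m}$ such that
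\begin{align} \label{eq:small}
|U| \leq \tau \quad \text{and} \quad |\nabla U| \leq \tau \quad \text{on } 4B, \qquad \text{where } \tau \leq 1/100.
\end{align}
We associate with $U$ the complete metric
\begin{align} \label{eq:metric}
g := Wg_0 = e^{2u}g_0, \qquad W(z) := 1 - 2\zeta(|z|)U(z) \in [0.98,1.02].
\end{align}
By the classical Jacobi--Maupertuis principle, the geodesics of $g$ near $B$ are trajectories of a particle in the potential $U$. The next lemma records what we need. It involves the function
\begin{align*}
w(z) := 2 - |z|^2,
\end{align*}
which takes values in $[1,2]$ on $B$.

\begin{lem} \label{lem:newton}
Every minimising geodesic between distinct points $p,p' \in B$ lies in $B$. It can be parametrised as $z:[0,T] \to B$, with $|p-p'|/2 \leq T \leq 3$, so that
\begin{align} \label{eq:newton}
z'' = -\nabla U(z), \qquad |z'|^2 = W(z), \qquad (w\circ z)'' \leq -3/2 .
\end{align}
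Moreover,
\begin{align} \label{eq:straight}
\big|z(T/2) - (p+p')/2\big| \leq 2\tau \qquad \text{and} \qquad \big|Tz'(0) - (p'-p)\big| \leq 5\tau .
\end{align}
\end{lem}

\begin{proof}
With respect to $g$-arclength $s$, the geodesic equation is $\ddot z = -2\langle \nabla u,\dot z\rangle \dot z + |\dot z|^2 \nabla u$, and $|\dot z|^2 = 1/W$. Introduce the time $t$ by $\mathrm{d}s = W\mathrm{d}t$. Then $z' = W\dot z$, so $|z'|^2 = W$ and $z'' = W\nabla u = \nabla W/2$. In particular $T \geq |p-p'|/2$.

Comparison with the straight segment gives $0.98\,T \leq 2\sqrt{1.02}$. Thus both $T$ and the Euclidean length of the curve are less than $3$, and the curve stays in the interior of $3B$. There $\nabla W/2 = -\nabla U$, and
\begin{align*}
(|z|^2)'' = 2W - 2\langle z,\nabla U\rangle \geq 1.96 - 0.06 > 3/2.
\end{align*}
So $|z|^2$ is convex in $t$ and the curve stays in $B$. Finally, since $|z''| \leq \tau$, Taylor's formula bounds the two quantities in \eqref{eq:straight} by $\tau T^2/8$ and $\tau T^2/2$.
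\end{proof}

From now on, minimising geodesics in $B$ are always parametrised in this way. By the Arzel\`a--Ascoli theorem, the closure of a weakly convex subset of $B$ is weakly convex. Such a set is close to its Euclidean convex hull.

\begin{lem} \label{lem:approx}
If $K \subseteq B$ is compact and weakly convex, then every point of $\co(K)$ is within distance $5\tau$ of $K$.
\end{lem}

\begin{proof}
Let $\xi \in \co(K)$, and let $p$ be a point of $K$ nearest to $\xi$. Join $p$ to any other $p' \in K$ by a minimising geodesic in $K$. By the choice of $p$ we have $\langle z'(0),\xi-p\rangle \leq 0$, so \eqref{eq:straight} gives $\langle p'-p,\xi-p\rangle \leq 5\tau|\xi-p|$. This inequality extends by linearity to all $p' \in \co(K)$. Now take $p'=\xi$.
\end{proof}

\subsection{Two comparison principles}
Let $0 \leq \omega \leq 1$ and $0 < T \leq 3$. Put $\sn(t) := \sin(\sqrt{\omega}\,t)/\sqrt{\omega}$, with $\sn(t) := t$ when $\omega=0$, and put $\alpha(t) := \sn(T-t)/\sn(T)$. Since $T<\pi$, the function $\sn$ is positive and subadditive on $(0,T]$. Hence $\alpha \geq 0$ and $\alpha(t)+\alpha(T-t) \geq 1$ on $[0,T]$.

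\begin{lem} \label{lem:compare}
Let $\phi$ be a smooth function on $[0,T]$.
\begin{enumerate}
\item[(a)] If $\phi''+\omega\phi \leq 0$, then $\phi(t) \geq \alpha(t)\phi(0) + \alpha(T-t)\phi(T)$. In particular, if $\phi$ is nonnegative at both endpoints then it is nonnegative throughout.
\item[(b)] Let $b,b_0 \geq 0$ and $0 < \ell \leq T/4$. Suppose that $\phi'' \leq b_0$ everywhere, and that $\phi'' \leq b_0-b$ when $|t-T/2| \leq \ell$. Then
\begin{align*}
\phi(T/2) \geq \min\{\phi(0),\phi(T)\} - 2b_0 + b\ell T/4 .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Green's formula reads
\begin{align*}
\phi(t) = \alpha(t)\phi(0) + \alpha(T-t)\phi(T) - \int_0^T \frac{\sn(t\wedge r)\sn(T - (t\vee r))}{\sn(T)}\,(\phi''+\omega\phi)(r)\,\mathrm{d}r .
\end{align*}
The kernel is nonnegative, which proves (a). For (b), take $\omega=0$ and $t = T/2$. The kernel is then $\min\{r,T-r\}/2$. Its integral is $T^2/8 \leq 2$, and it is at least $T/8$ when $|r-T/2| \leq \ell$.
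\end{proof}

\subsection{Curvature formulas}
We use the standard formulas for a conformal change of metric \cite[Theorem 1.159]{Bes}. For $g = e^{2u}g_0$ on $\R^d$ and a smooth function $f$,
\begin{align} \label{eq:hess}
\Hess_g f(X,X) = \nabla^2 f(X,X) - 2\,\mathrm{d}u(X)\,\mathrm{d}f(X) + \langle \nabla u,\nabla f\rangle |X|^2 .
\end{align}
The sectional curvature of the plane spanned by $g_0$-orthonormal vectors $X,X'$ is
\begin{align} \label{eq:sec}
e^{-2u}\big( -\nabla^2u(X,X) - \nabla^2u(X',X') + \mathrm{d}u(X)^2 + \mathrm{d}u(X')^2 - |\nabla u|^2 \big),
\end{align}
and $\Ric_g = -(d-2)(\nabla^2u - \mathrm{d}u\otimes \mathrm{d}u) - (\Delta u + (d-2)|\nabla u|^2)g_0$. If $\mu$ has Lebesgue density $e^{-V}$, then $\mu = e^{-f}\mathrm{d}\vol_g$ with $f = V + d\cdot u$, and these formulas combine to give
\begin{equation} \label{eq:BE}
\begin{split}
\Ric_\mu(X,X) = {}& \nabla^2V(X,X) - 2\,\mathrm{d}u(X)\,\mathrm{d}V(X) + 2\nabla^2u(X,X) - (d+2)\,\mathrm{d}u(X)^2 \\
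& + \big( \langle \nabla u,\nabla V\rangle - \Delta u + 2|\nabla u|^2 \big)|X|^2 .
\end{split}
\end{equation}

\section{The random metric} \label{sec:random}

\subsection{Random points meet all large convex sets}
We begin with a classical observation; see \cite{Ste}.

\begin{lem} \label{lem:sym}
Let $Q \subseteq B^N$ be compact and convex with $\nv(Q) \geq \lambda^N$. Then $Q \supseteq x_0+S$ for some $x_0$ and some compact convex set $S = -S \subseteq B^N$ with $\nv(S) \geq (\lambda/2)^N$. In particular, $S$ contains a vector of length $\lambda/2$.
\end{lem}

\begin{proof}
We have $\int_Q \vol(Q \cap (2x-Q))\,\mathrm{d}x = 2^{-N}\vol(Q)^2$. Choose $x_0 \in Q$ at which the integrand is at least its mean, and let $S = (Q-x_0)\cap(x_0-Q)$.
\end{proof}

We also use the cancellation law: if $Q_1+S \subseteq Q_2+S$ for nonempty compact convex sets, then $Q_1 \subseteq Q_2$. This follows by comparing support functions. The next lemma is a net argument in the spirit of \cite{HW}.

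\begin{lem} \label{lem:hit}
Let $N \geq C$ and $1/N \leq \lambda \leq 1$. With probability at least $1-e^{-N}$, a sample of $\lceil (160/\lambda)^N \rceil$ independent uniform points of $B^N$ meets every compact convex $Q \subseteq B^N$ with $\nv(Q) \geq \lambda^N$.
\end{lem}

\begin{proof}
Put $r = (\lambda/2)^N/N$, and fix an $(r/8)$-net of $B^N$ with at most $(24/r)^N$ points. Given $Q$, take $x_0$ and $S$ from Lemma \ref{lem:sym}. If $S$ has inradius $r'$, then it lies in a slab of width $2r'$, so $\vol(S) \leq 2r'\vol(B^{N-1}) \leq r'N\vol(B^N)$. Hence $rB^N \subseteq S$.

By the usual volume argument, there is a set $\mathcal{V} \subseteq S$ of at most $5^N$ points with $S \subseteq \mathcal{V}+S/2$. By cancellation, $S/2 \subseteq \co(\mathcal{V})$. Move each point of $x_0+\mathcal{V}/2$ to a nearest point of the net, and let $Q'$ be the convex hull of the resulting points. Each point moves by a vector in $S/8$. Thus $Q' \subseteq x_0+S$ and $x_0+S/4 \subseteq Q'+S/8$, so that
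\begin{align*}
x_0 + S/8 \subseteq Q' \subseteq Q.
\end{align*}
In particular $\nv(Q') \geq (\lambda/16)^N$, and the sample misses a given $Q'$ with probability at most $\exp(-10^N)$. The number of possible sets $Q'$ is at most $(24/r)^{N5^N} \leq \exp(6^N)$. A union bound finishes the proof.
\end{proof}

\subsection{The centres}

\begin{prop} \label{prop:centres}
Under \eqref{eq:param} there are disjoint finite sets $\cC_1,\ldots,\cC_m \subseteq B^N$, with union $\cC$, such that:
\begin{enumerate}
\item[(i)] distinct points of $\cC$ are more than $2\rho$ apart;
\item[(ii)] each $\cC_j$ meets every compact convex $Q \subseteq B^N$ with $\nv(Q) \geq (\lambda/4)^N$;
\item[(iii)] for every $k$-dimensional linear subspace $E \subseteq \R^N$, fewer than $8k$ points of $\cC$ are within distance $2\rho$ of $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let the $\cC_j$ be independent samples, each of $\lceil (640/\lambda)^N\rceil$ uniform points of $B^N$. The total number of points is $M \leq (1000/\lambda)^N$. Property (i) fails with probability at most $M^2(2\rho)^N \leq 50^{-N}$. By Lemma \ref{lem:hit}, property (ii) fails with probability at most $me^{-N}$.

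For (iii), the linear isometries $\R^k \to \R^N$ lie in the unit ball of a normed space of dimension $kN$. They therefore have a $\rho$-net in operator norm with at most $(3/\rho)^{kN}$ elements. If (iii) fails, then $8k$ of the points are within $3\rho$ of the image of one element of this net. The points of $B^N$ within $3\rho$ of a fixed $k$-dimensional subspace lie in a copy of $B^k \times 3\rho B^{N-k}$. Since $B^k \times B^{N-k} \subseteq \sqrt2 B^N$ and $k \leq N/8$, they have normalised volume at most $2^{N/2}(3\rho)^{7N/8}$. So (iii) fails with probability at most
\begin{align*}
(3/\rho)^{kN} M^{8k} \big(2^{N/2}(3\rho)^{7N/8}\big)^{8k} \leq \big(3000\sqrt2\,\rho^{3/4}/\lambda\big)^{8kN} \leq 100^{-N}.
\end{align*}
The three failure probabilities sum to less than one.
\end{proof}

\subsection{The model metric} \label{sec:model}
Fix a smooth function $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,1/4]$ and $\psi=0$ on $[1,\infty)$, and let
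\begin{align} \label{eq:bj}
b_j(x) := \sum_{a \in \cC_j} \psi\big(|x-a|^2/\rho^2\big).
\end{align}
By property (i), the functions $b_1,\ldots,b_m$ take values in $[0,1]$, have disjoint supports, and satisfy $|\nabla b_j| \leq C/\rho$ and $\|\nabla^2b_j\|_{\mathrm{op}} \leq C/\rho^2$. We have $b_j(x)=1$ if $\dist(x,\cC_j) \leq \rho/2$, and $b_j(x)=0$ if $\dist(x,\cC_j) \geq \rho$. Define
\begin{align*}
P(z) := c_0\eta\rho^2 \sum_{j=1}^m b_j(x)\arctan(y_j/\rho), \qquad U(z) := \frac{\kappa}{2}|z|^2 + P(z),
\end{align*}
where the universal constant $c_0 \in (0,1]$ is small enough that
\begin{align} \label{eq:Pbounds}
|P| \leq \eta\rho^2, \qquad |\nabla P| \leq \eta\rho, \qquad \|\nabla^2P\|_{\mathrm{op}} \leq \eta .
\end{align}
Then \eqref{eq:small} holds with $\tau = \rho/100$. The \emph{model metric} is the metric \eqref{eq:metric} for this $U$. By \eqref{eq:newton}, along minimising geodesics in $B$ we have
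\begin{align} \label{eq:motion}
|x''+\kappa x| \leq \eta\rho, \qquad y_j''+\kappa y_j = -\frac{c_0\eta\rho\, b_j(x)}{1+y_j^2/\rho^2} \leq 0, \qquad w''+\kappa w \leq -1 .
\end{align}

\section{Upper and lower bounds for exceedances} \label{sec:bounds}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $p_1,\ldots,p_k \in A_0$. We trap their convex hull in an explicit convex set. Let $E \subseteq \R^N$ be a $k$-dimensional subspace containing every $\pr(p_i)$, and put
\begin{align*}
D_1 := \{ z \in B : \dist(x,E) \leq \rho w(z)/2 \}.
\end{align*}
This subset of $B$ is defined by the inequalities $\phi \geq 0$, where $\phi = \rho w/2 - \langle e,x\rangle$ and $e$ runs over the unit vectors orthogonal to $E$. By \eqref{eq:motion}, along a minimising geodesic in $B$ we have $\phi''+\kappa\phi \leq -\rho/2+\eta\rho \leq 0$. Hence $D_1$ is convex by Lemma \ref{lem:compare}(a).

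Let $I$ be the set of colours $j$ for which no point of $\cC_j$ is within $2\rho$ of $E$. By property (iii), fewer than $8k = m/4$ colours lie outside $I$. On $D_1$ we have $\dist(x,E) \leq \rho$, and so $b_j(x)=0$ for all $j \in I$. Now put
\begin{align*}
D_2 := \Big\{ z \in D_1 : \sum_{j \in I}|y_j| \leq m\sigma w(z) \Big\}.
\end{align*}
Along a minimising geodesic in $D_1$ we have $y_j''+\kappa y_j=0$ for $j \in I$. So for every choice of signs, $\phi = m\sigma w - \sum_{j\in I}\pm y_j$ satisfies $\phi''+\kappa\phi \leq 0$. Hence $D_2$ is convex. It contains $p_1,\ldots,p_k$ because $w \geq 1$, and therefore it contains their convex hull.

On $D_2$ we have $\sum_{j\in I}|y_j| \leq 2m\sigma$, so at most $m/4$ indices $j \in I$ have $y_j > 8\sigma$. Adding the indices outside $I$, we obtain $\Exc_{8\sigma} \leq 1/2$ on $D_2$.
\end{proof}

\subsection{Lower bounds}
Write $y_j^- = \max\{-y_j,0\}$ and set
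\begin{align*}
D := \Big\{ z \in B : \sum_{j=1}^m y_j^- \leq m\sigma w(z) \Big\}, \qquad L := 16m\sigma = \frac{c_0\eta\rho^2\lambda}{320}.
\end{align*}
For every $J \subseteq \{1,\ldots,m\}$, the function $\phi = m\sigma w + \sum_{j \in J}y_j$ satisfies $\phi''+\kappa\phi \leq 0$ by \eqref{eq:motion}. Thus $D$ is a closed convex set containing $A_0$. We first show that a large convex subset of $D$ extends a long way in each direction $y_j$.

\begin{lem} \label{lem:spike}
Let $K \subseteq D$ be compact and weakly convex with $\nv(\pr K) \geq \lambda^N$. Then for each $j$ there is a point $p_j \in K$ with $y_j(p_j) \geq L$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sym} to $\co(\pr K) = \pr(\co K)$, and choose $e \in S$ with $|e| = \lambda/2$. By property (ii) there is a centre $a \in \cC_j \cap (x_0+S/2)$. Both points $a \pm e/2$ lie in $\pr(\co K)$. By Lemma \ref{lem:approx}, there are two points of $K$ whose projections are within $\rho/20$ of $a+e/2$ and $a-e/2$ respectively. Join them by a minimising geodesic in $K$. Lemma \ref{lem:newton} gives $T \geq \lambda/5$, and for $|t-T/2| \leq \rho/4$ it gives
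\begin{align*}
|x(t)-a| \leq \rho/20 + \rho/50 + 1.1\,\rho/4 < \rho/2 .
\end{align*}
Hence $b_j(x(t))=1$ for these $t$.

Suppose that $y_j < L$ on $K$. Since $K \subseteq D$ we also have $y_j \geq -L/8$, so $|y_j| \leq L \leq \rho$ along the geodesic. By \eqref{eq:motion}, Lemma \ref{lem:compare}(b) applies to $y_j$ with $b_0 = \kappa L$, $b = c_0\eta\rho/2$ and $\ell = \rho/4$. As $b\ell T/4 \geq c_0\eta\rho^2\lambda/160 = 2L$, we get
\begin{align*}
y_j(T/2) \geq -L/8 - 2\kappa L + 2L > L,
\end{align*}
which is a contradiction.
\end{proof}

Next we average along geodesics. Inequalities between vectors are understood coordinatewise.

\begin{lem} \label{lem:average}
Let $K \subseteq B$ be weakly convex and let $p_1,\ldots,p_r \in K$. There are $z_r \in K$ and $\beta_r \geq 1/r$ such that $y(z_r) \geq \beta_r\,(y(p_1)+\cdots+y(p_r))$.
\end{lem}

\begin{proof}
We use induction, starting from $z_1=p_1$ and $\beta_1=1$. If $z_r = p_{r+1}$, take $z_{r+1}=z_r$ and $\beta_{r+1} = \beta_r/(1+\beta_r)$. Otherwise join $z_r$ to $p_{r+1}$ by a minimising geodesic in $K$. By \eqref{eq:motion} and Lemma \ref{lem:compare}(a) with $\omega=\kappa$,
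\begin{align*}
y(z(t)) \geq \alpha(t)\,y(z_r) + \alpha(T-t)\,y(p_{r+1}).
\end{align*}
By continuity there is a time $t$ with $\alpha(t)\beta_r = \alpha(T-t)$. Call this common value $\beta_{r+1}$, and let $z_{r+1} = z(t)$. The required vector inequality follows. Moreover,
\begin{align*}
1 \leq \alpha(t)+\alpha(T-t) = \beta_{r+1}(1/\beta_r+1) \leq \beta_{r+1}(r+1),
\end{align*}
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The set $\{\Exc_{8\sigma} \geq 3/4\}$ is open, so we may replace $K$ by its closure, which is a compact weakly convex subset of $D$. Take $p_1,\ldots,p_m$ from Lemma \ref{lem:spike}, and put
\begin{align*}
\bar y := \frac1m\sum_{j=1}^m y(p_j), \qquad n_i := \frac1m\sum_{j=1}^m y_i^-(p_j).
\end{align*}
Then $\bar y_i \geq L/m - n_i = 16\sigma-n_i$. Each $p_j$ lies in $D$, so $\sum_i n_i \leq 2m\sigma$, and at most $m/4$ indices have $n_i \geq 8\sigma$. Thus $\bar y_i > 8\sigma$ for at least $3m/4$ indices $i$. Lemma \ref{lem:average} provides $z \in K$ with $y(z) \geq m\beta_m\bar y$ and $m\beta_m \geq 1$. This point has $\Exc_{8\sigma}(z) \geq 3/4$.
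\end{proof}

\section{Proof of Proposition \ref{prop:sphere}} \label{sec:sphere}

In this section $d = N+m$ and $\kappa = 2\eta = 10^{-3}\rho/d$. On $B$ we have $\nabla u = -\nabla U/W$, so \eqref{eq:Pbounds} gives $|\nabla u| \leq 2\kappa$ and
\begin{align*}
-\nabla^2u = \frac{\nabla^2U}{W} + 2\,\mathrm{d}u\otimes \mathrm{d}u \geq \frac{\kappa}{2W}\,g_0 .
\end{align*}
The bracket in \eqref{eq:sec} is therefore at least $\kappa/W-4\kappa^2 > 0$. So the model metric $g$ has positive sectional curvature on $B$. We also have $|W-1| \leq 2\kappa$, and hence $0.9 \leq W^{d/2} \leq 1.1$, on $B$.

\subsection{A convex body in which $A_0$ is typical}
Let $\vartheta := m\sigma/(\eta\rho) = c_0\rho\lambda/5120$. This is a universal multiple of $\lambda^3$, so $\vartheta N \geq 16m$ if the constant in \eqref{eq:param} is large enough. Define
\begin{align*}
H(y) := |y|^2 + \frac{1}{\eta\rho}\sum_{j=1}^m\sqrt{y_j^2+\sigma^2/4}, \qquad F(z) := |x|^2+H(y), \qquad \Omega_t := \{F \leq t\},
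\end{align*}
and write $\Omega := \Omega_1 \subseteq B$. Note that $H(0) = \vartheta/2 < 1/2$.

\begin{lem} \label{lem:F}
In the model metric, $\Omega_t$ is convex for every $t \leq 1$, and $\Hess_g e^F \geq 0$ on $\Omega$.
\end{lem}

\begin{proof}
We have $\nabla^2F \geq 2g_0$ and $\langle \nabla F,z\rangle \leq 2F$. At each point at most one of the derivatives $\partial P/\partial y_j$ is nonzero, so \eqref{eq:Pbounds} gives $|\langle \nabla F,\nabla P\rangle| \leq 2\eta\rho+1$ on $B$. Therefore
\begin{align} \label{eq:FU}
\langle \nabla F,\nabla U\rangle \leq 2\kappa F + 1.01 \qquad \text{on } B.
\end{align}
Along a minimising geodesic in $B$ we obtain $F'' \geq 2W - \langle\nabla F,\nabla U\rangle \geq 0.95-2\kappa F$. So for a fixed level $t \leq 1$, the function $\phi = t-F$ satisfies $\phi''+2\kappa\phi \leq 0$. Lemma \ref{lem:compare}(a) shows that $\Omega_t$ is convex.

On $\Omega$, using \eqref{eq:hess}, the inequality $2\,\mathrm{d}u(X)\,\mathrm{d}F(X) \leq \mathrm{d}u(X)^2+\mathrm{d}F(X)^2$, and \eqref{eq:FU}, we find
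\begin{align*}
\Hess_gF(X,X) + \mathrm{d}F(X)^2 \geq \Big(2 - 4\kappa^2 - \frac{2\kappa+1.01}{0.98}\Big)|X|^2 \geq 0 .
\end{align*}
The left-hand side equals $e^{-F}\Hess_g e^F(X,X)$.
\end{proof}

\begin{lem} \label{lem:uniform}
The uniform probability measure $\mathbf{P}$ on $\Omega$ satisfies $\mathbf{P}(\Omega\setminus A_0) \leq e^{-m}$, and $\mathbf{P}(\pr^{-1}Q) \leq 2^d\,\nv(Q)$ for every compact $Q \subseteq B^N$.
\end{lem}

\begin{proof}
Under $\mathbf{P}$, the density of $y$ is proportional to $(1-H(y))_+^{N/2}$. If $\sum_j|y_j| > m\sigma$ then $H(y) > \vartheta$, and by convexity $H(y/2) \leq (H(y)+H(0))/2 \leq H(y)-\vartheta/4$. For such $y$,
\begin{align*}
(1-H(y))_+ \leq (1-\vartheta/4)\,(1-H(y/2))_+ .
\end{align*}
Raising this to the power $N/2$ and integrating, we get $\mathbf{P}(\Omega\setminus A_0) \leq 2^me^{-\vartheta N/8} \leq e^{-m}$.

Next let $Z := B^N\times\{H \leq 1\}$. On $Z/2$ we have $F \leq 1/4+(1+H(0))/2 \leq 1$. So $Z/2 \subseteq \Omega \subseteq Z$, which gives the second claim.
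\end{proof}

\subsection{The sphere}
We now use the familiar fact that the boundary of a thin convex neighbourhood of a convex body collapses onto that body. Choose $t_0<t_1<1$ with $\mathbf{P}(\Omega_{t_0}) \geq 1-e^{-m}$. Choose a smooth, convex, nondecreasing function $\theta:\R\to[0,\infty)$ which vanishes on $(-\infty,e^{t_1}]$ and has $\theta(e)=1$. Put $G := \theta(e^F)$. Then $G=0$ on $\Omega_{t_1}$ and $\{G \leq 1\} = \Omega$. The function $G$ is convex in the Euclidean sense, and $\Hess_gG \geq 0$ on $\Omega$ by Lemma \ref{lem:F}. For small $r>0$ define
\begin{align*}
\Sigma := \{ (z,\xi) \in \R^d\times\R^3 : \Psi(z,\xi) = 1 \}, \qquad \Psi(z,\xi) := G(z)+|\xi|^2/r^2 .
\end{align*}
We give $\Sigma$ the metric induced by the product of $g$ with the Euclidean metric of $\R^3$. Writing $S^2_r$ for the round sphere of radius $r$, we set
\begin{align*}
\Pi(z,\xi) := z, \qquad A := (A_0\cap\Omega_{t_0})\times S^2_r .
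\end{align*}
The part of $\Sigma$ above $\Omega_{t_1}$ is the Riemannian product $\Omega_{t_1}\times S^2_r$.

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
\emph{Topology and curvature.} The function $\Psi$ is smooth and convex in the Euclidean sense, with minimum $0$. So $\Sigma$ is the smooth boundary of a compact convex body in $\R^{d+3}$, and is diffeomorphic to $S^{d+2}$.

At points of $\Sigma$, the product metric has nonnegative sectional curvature. The second fundamental form of $\Sigma$ is a positive multiple of the Hessian of $\Psi$ in that metric, and so is positive semidefinite. Both terms in the Gauss equation are therefore nonnegative, and $\Sigma$ has nonnegative sectional curvature.

To prove that $\Ric>0$, it now suffices to put each nonzero tangent vector $(X_1,X_2)$ in a tangent plane of positive curvature. If $X_1 \neq 0$, choose a nonzero $X_1' \in \ker \mathrm{d}G$ that is $g$-orthogonal to $X_1$. Then $(X_1',0)$ is tangent to $\Sigma$, and the ambient term in the Gauss equation is positive for the resulting plane. If $X_1=0$, choose a nonzero $X_2' \in \R^3$ orthogonal to both $X_2$ and $\xi$. Then $(0,X_2')$ is tangent to $\Sigma$, and the second fundamental form is positive definite on the resulting plane.

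\emph{Proof of (a) and (b).} The part of $\Sigma$ above $\partial\Omega$ is a null set. Above the interior of $\Omega$ the metric is $g+r^2\mathrm{d}\varphi^2+r^2\varphi^2g_{S^2}$, where $\varphi=\sqrt{1-G}$. So the Lebesgue density of $\Pi_*\mu$ is proportional to
\begin{align*}
W^{d/2}\sqrt{(1-G)^2+r^2(1-G)\,|\mathrm{d}G|_g^2/4}.
\end{align*}
For small $r$ this expression is at most $2$ on $\Omega$. It is at least $1/2$ on $\Omega_{t_0}$, and $\mathbf{P}(\Omega_{t_0}) \geq 1/2$. Hence $\Pi_*\mu \leq 8\mathbf{P}$. Lemma \ref{lem:uniform} now gives (b), and also $\mu(\Sigma\setminus A) \leq 16e^{-m} \leq e^{-k}$.

\emph{Proof of (c).} We claim that, for small $r$, the map $\Pi$ sends every minimising geodesic of $\Sigma$ with endpoints in $\Omega_{t_0}\times S^2_r$ onto a minimising geodesic of $g$, possibly a single point.

Let the endpoints be $(p,\xi)$ and $(p',\xi')$. Let $d_1 = d_g(p,p')$, and let $d_2 \leq \pi r$ be the distance from $\xi$ to $\xi'$ in $S_r^2$. Since $\Omega_{t_0}$ is convex, the geodesic has length at most $(d_1^2+d_2^2)^{1/2} \leq d_1+\pi r$. The convexity of $\Omega_{t_0}$ also shows that the continuous function
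\begin{align*}
(p,p',z) \mapsto d_g(p,z)+d_g(z,p')-d_g(p,p')
\end{align*}
is strictly positive on the compact set $\Omega_{t_0}\times\Omega_{t_0}\times\{F=t_1\}$. Take $r$ so small that $\pi r$ is less than its minimum. As $\Pi$ does not increase lengths, the geodesic cannot reach $\{F=t_1\}$, and it stays in the product $\Omega_{t_1}\times S^2_r$. If its projections to the two factors have lengths $\ell_1 \geq d_1$ and $\ell_2 \geq d_2$, then its own length is at least $(\ell_1^2+\ell_2^2)^{1/2}$. This forces $\ell_1=d_1$ and proves the claim.

By the claim, if $D' \subseteq \Omega_{t_0}$ is convex then $D'\times S^2_r$ is convex in $\Sigma$. Applying this to the convex hulls of $k$ points of $A_0\cap\Omega_{t_0}$, we obtain
\begin{align*}
\conv_k(A) \subseteq (\conv_k(A_0)\cap\Omega_{t_0})\times S^2_r .
\end{align*}
So if $K \subseteq \conv_k(A)$ is convex, then $\Pi(K) \subseteq \conv_k(A_0)$, and $\Pi(K)$ is weakly convex by the claim.
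\end{proof}

\section{Proof of Theorem \ref{thm:gauss}} \label{sec:gauss}

We use two standard estimates here and in the next section. A standard Gaussian vector in $\R^d$ has norm greater than $\sqrt d+t$ with probability at most $e^{-t^2/2}$. Also, $\vol(B^N) \leq (2\pi e/N)^{N/2}$.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take the model metric $g$ with $\lambda=\varepsilon/10$, $N=n-m$, $\kappa=0$ and $\eta=c\delta$. The hypothesis on $n$ guarantees \eqref{eq:param} and $m \leq \lambda n$. It also guarantees $\sigma \geq 1/\sqrt n$, since $\sigma$ is a universal multiple of $\delta\varepsilon^5/k$. Let $\mu$ be the centred Gaussian measure with covariance $I/(4n)$, so that $V = 2n|z|^2$ up to a constant.

By \eqref{eq:Pbounds}, the functions $W-1$ and $u$ are supported in $4B$, and they and their first two derivatives are at most $C\eta$ in norm. Formula \eqref{eq:BE} then gives $\Ric_\mu \geq 4n(1-C\eta)g$.

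Outside an event of $\mu$-measure at most $e^{-n/2}+e^{-m/2} \leq e^{-k}$, we have $|z| \leq 1$ and $|y| \leq \sqrt{m/n}$. The latter implies $\sum_j|y_j| \leq m/\sqrt n \leq m\sigma$. So $\mu(A_0) \geq 1-e^{-k}$.

Let $K \subseteq \conv_k(A_0)$ be convex. By Theorems \ref{thm:upper} and \ref{thm:lower} we have $\nv(\pr\overline K) < \lambda^N$. The density of $x$ under $\mu$ is at most $(2n/\pi)^{N/2}$, and $N \geq n/2$, so
\begin{align*}
\mu(\overline K) \leq (4en/N)^{N/2}\lambda^N \leq 5^n(3\lambda/2)^n < \varepsilon^n .
\end{align*}

Finally, replace $g$ by $4n\,g$ and use the coordinates $2\sqrt n\,z$. This changes neither the convex sets nor the tensor $\Ric_\mu$. It turns $\mu$ into $\gamma_n$, and the metric into $W(\,\cdot\,/(2\sqrt n))\,g_0$. For a small enough constant $c$, all the stated bounds follow.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}} \label{sec:exp}

In this section $n \geq C$, and we replace \eqref{eq:param} by
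\begin{align*}
m := \lfloor n^{1/32}\rfloor, \qquad N := n-m \geq m^{31}, \qquad \rho := m^{-13}.
\end{align*}
Fix a $\rho$-net $\cC_0 \subseteq B^N$ of $B^N$ with at most $(3/\rho)^N \leq m^{14N}$ points.

\subsection{Centres in layers}

\begin{prop} \label{prop:layers}
There are disjoint finite sets $\cC_1,\ldots,\cC_m \subseteq B^N$ such that:
\begin{enumerate}
\item[(i)] distinct points of $\cC_1\cup\cdots\cup\cC_m$ are more than $2\rho$ apart;
\item[(ii)] each $\cC_j$ with $j \geq 1$ meets every compact convex $Q \subseteq B^N$ with $\nv(Q) \geq m^{-3N}$;
\item[(iii)] if $1 \leq j \leq m$ and $\cT \subseteq \cC_{j-1}$ has $t$ points, where $1 \leq t \leq 2^m$, then the number of points of $\cC_j$ within $17\rho$ of $\co(\cT)$ is at most $2t$ when $j=1$, and at most $t/2$ when $j \geq 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC_1,\ldots,\cC_m$ be independent samples, each of $\lceil(160m^3)^N\rceil$ uniform points of $B^N$. There are at most $m^{4N}$ points in all. So (i) fails with probability at most $m^{8N}(2\rho)^N$. By Lemma \ref{lem:hit}, (ii) fails with probability at most $me^{-N}$.

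For (iii) we use Maurey's lemma \cite{Pis}: if $\cT \subseteq B^N$, then every point of $\co(\cT)$ is within $1/\sqrt{r}$ of an average of $r$ points of $\cT$, with repetitions allowed. Take $r = \rho^{-2} = m^{26}$. The number of such averages is at most $2^{m^{27}} \leq 2^N$, so the $17\rho$-neighbourhood of $\co(\cT)$ has normalised volume at most $(36\rho)^N$.

Fix $j$ and $t$, and condition on $\cC_{j-1}$. Put $t'=2t$ if $j=1$, and $t' = \lfloor t/2\rfloor+1$ if $j \geq 2$. The number of choices for $\cT$ is at most $m^{14Nt}$ in the first case and $m^{4Nt}$ in the second, and so at most $m^{8Nt'}$ in both. The probability that some $\cT$ has $t'$ points of $\cC_j$ within $17\rho$ of its hull is therefore at most
\begin{align*}
m^{8Nt'}\,m^{4Nt'}\,(36\rho)^{Nt'} \leq (36/m)^N .
\end{align*}
There are $m2^m$ pairs $(j,t)$, so the failure probabilities sum to less than one.
\end{proof}

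\subsection{The metric and the measure}
Define $b_1,\ldots,b_m$ by \eqref{eq:bj} with these centres. Choose smooth nondecreasing functions $s:\R\to[0,3]$ and $\chi:\R\to[0,1]$ such that:
\begin{itemize}
\item $s' \leq 1$, with $s'=1$ on $[-1,1-\rho]$ and $s'=0$ outside $(-2,1)$, and $|s''| \leq C/\rho$;
\item $\chi=0$ on $(-\infty,1-2\rho]$ and $\chi=1$ on $[1-\rho,\infty)$, with $\chi' \leq C/\rho$ and $|\chi''| \leq C/\rho^2$.
\end{itemize}
Let $h>0$ be sufficiently small. In this section $O(\cdot)$ refers to the limit $h\to0$, and the implied constants may depend on $n$. Put $h_j := h\rho^{2j}$ and $Y_j := y_j/h_j$ for $1 \leq j \leq m$, with the convention $Y_0 := 1$. Define
\begin{align*}
U(z) := m^{17}\sum_{j=1}^m h_j^2\, b_j(x)\, s(Y_j)\,\chi(Y_{j-1}) \geq 0 .
\end{align*}
Condition \eqref{eq:small} holds with $\tau=O(h)$. Let $g$ be the metric \eqref{eq:metric}. We have $h_j^{-1}\,\partial U/\partial y_j = \Gamma_j+\Gamma_j^*$, where
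\begin{align*}
\Gamma_j := m^{17}b_j(x)\,s'(Y_j)\,\chi(Y_{j-1}), \qquad \Gamma_j^* := \rho^4m^{17}b_{j+1}(x)\,s(Y_{j+1})\,\chi'(Y_j),
\end{align*}
and $\Gamma_m^* := 0$. Both terms vanish unless $Y_j<1$. They satisfy $0 \leq \Gamma_j \leq m^{17}$ and $0 \leq \Gamma_j^* \leq Cm^{-22} \leq \rho/2$. By Lemma \ref{lem:newton}, along minimising geodesics in $B$,
\begin{align} \label{eq:motion2}
x'' = O(h^2), \qquad Y_j'' = -\Gamma_j-\Gamma_j^* \leq 0, \qquad w'' \leq -3/2 .
\end{align}

Let $\mu$ be the Gaussian probability measure with density proportional to $e^{-V}$, and let $A$ be the closed set, given by
\begin{align*}
V := 2N|x|^2+8m\sum_{j=1}^m Y_j^2, \qquad A := \{ z \in B : |Y_j| \leq 1/2 \text{ for } 1 \leq j \leq m\}.
\end{align*}

\begin{lem} \label{lem:mu}
For small $h$ we have $\Ric_\mu>0$ and $\mu(A) \geq 1-e^{-m}$. Moreover $\mu(\pr^{-1}Q) \leq 4^N\nv(Q)$ for every compact $Q \subseteq \R^N$.
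\end{lem}

\begin{proof}
Outside an event of measure at most $e^{-N/4}+2me^{-2m} \leq e^{-m}$, we have $|x| \leq 0.9$ and $|Y_j| \leq 1/2$ for $1 \leq j \leq m$. For small $h$ this implies $z \in A$. The density of $x$ is at most $(2N/\pi)^{N/2} \leq 4^N/\vol(B^N)$. This proves the two claims about measure.

Outside $4B$ we have $\Ric_\mu = \nabla^2V>0$, so we work on $4B$. For a vector $X = (X_x,X_1,\ldots,X_m)$, let $\|X\|_*^2 := |X_x|^2+\sum_jX_j^2/h_j^2$ be its squared length in the linear coordinates $(x,Y)$. In these coordinates the first two derivatives of $u$ are $O(h^2)$, and the gradient of $V$ is $O(1/h)$. So the second, third and fourth terms in \eqref{eq:BE} are $O(h)\|X\|_*^2$.

We turn to the coefficient of $|X|^2$ in \eqref{eq:BE}. Writing $\zeta$ for $\zeta(|z|)$, we have $\nabla u = -(\zeta\nabla U+U\nabla\zeta)/W$. Since $U \geq 0$ and $\langle\nabla\zeta,\nabla V\rangle \leq 0$, it follows that $\langle \nabla u,\nabla V\rangle \geq -\zeta\langle\nabla U,\nabla V\rangle/W$. Furthermore,
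\begin{align*}
\langle\nabla U,\nabla V\rangle = 16m\sum_{j=1}^m Y_j(\Gamma_j+\Gamma_j^*) + O(h^2) \leq Cm^{19}.
\end{align*}
We also have $\Delta u = -\zeta\Delta U/W+O(h)$. As the $b_j$ have disjoint supports,
\begin{align*}
|\Delta U| \leq Cm^{17}(\rho^{-1}+\rho^2)+O(h^2) \leq Cm^{30}.
\end{align*}
The coefficient of $|X|^2$ is therefore at least $-Cm^{30}$. Since $|X|^2 = |X_x|^2+O(h^2)\|X\|_*^2$, we conclude that
\begin{align*}
\Ric_\mu(X,X) \geq (4N-Cm^{30})|X_x|^2 + 16m\sum_{j=1}^m X_j^2/h_j^2 - O(h)\|X\|_*^2 .
\end{align*}
As $N \geq m^{31}$, this is positive for $X \neq 0$ when $h$ is small.
\end{proof}

We now measure exceedance in the rescaled coordinates, setting
\begin{align*}
\Exc(z) := \frac1m\,\#\{1 \leq j \leq m : Y_j > 3/4\}.
\end{align*}

\subsection{The upper bound}

\begin{prop} \label{prop:upper2}
If $1 \leq k \leq 2^{m-3}$, then every $z \in \conv_k(A)$ satisfies
\begin{align*}
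\Exc(z) \leq (2+\log_2k)/m < 1.
\end{align*}
\end{prop}

\begin{proof}
Let $p_1,\ldots,p_k \in A$. Let $\cT_0$ consist of one nearest point of $\cC_0$ to each $\pr(p_i)$. Inductively, let $\cT_j$ be the set of points of $\cC_j$ within $17\rho$ of $\co(\cT_{j-1})$; it is empty if $\cT_{j-1}$ is empty. By Proposition \ref{prop:layers}(iii), $\#\cT_j \leq 2^{2-j}k$ for $j \geq 1$. So $\cT_j$ is empty whenever $j > 2+\log_2k$.

Let $d_j(x) := \dist(x,\co\cT_j)$, with the convention $d_j := 2$ if $\cT_j$ is empty. In both cases $d_j \leq 2$ on $B^N$, and $d_j$ is a supremum of affine functions with gradients of length at most $1$. Put
\begin{align*}
\Phi_0 := d_0(x)-\rho w, \qquad \Phi_j := Y_j+\tfrac14d_j(x)-1-\rho w \quad (1 \leq j \leq m),
\end{align*}
and let $D_j := \{z \in B : \Phi_0,\ldots,\Phi_j \leq 0\}$. The points $p_1,\ldots,p_k$ lie in $D_m$. We show by induction that every $D_j$ is convex.

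By \eqref{eq:motion2}, $\Phi_0$ is a convex function of $t$ along minimising geodesics in $B$, so $D_0$ is convex. Likewise, $\Phi_j$ is convex on any time interval on which $\Gamma_j=0$. Indeed, on such an interval it is a supremum of functions with second derivative at least $-\rho/2-O(h^2)+3\rho/2>0$.

Now let $j \geq 1$, and consider a point of $D_{j-1}$ at which $\Gamma_j \neq 0$. At this point $Y_j<1$ and $Y_{j-1}>1-2\rho$, and $|x-a|<\rho$ for some $a \in \cC_j$. The inequality $\Phi_{j-1} \leq 0$ then gives $d_{j-1}(x) \leq 16\rho$. In particular $\cT_{j-1}$ is nonempty and $a \in \cT_j$. Consequently $\Phi_j < \rho/4-\rho w<0$. We have shown that
\begin{align} \label{eq:inactive}
\Gamma_j = 0 \quad \text{on} \quad D_{j-1}\cap\{\Phi_j>0\}.
\end{align}
Suppose that $D_{j-1}$ is convex, and take a minimising geodesic with endpoints in $D_j$. It lies in $D_{j-1}$. On a maximal time interval on which $\Phi_j>0$, the function $\Phi_j$ would be convex by \eqref{eq:inactive}, and it would vanish at both ends. This is impossible, so the geodesic lies in $D_j$.

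It follows that $\Conv(\{p_1,\ldots,p_k\}) \subseteq D_m$. On $D_m$ we have $Y_j \leq 1/2+2\rho<3/4$ whenever $\cT_j$ is empty, and this proves the bound.
\end{proof}

\subsection{The lower bound}
As in the box-product coupling of \cite{Joh}, we combine only points that are large in the same coordinates, so that exceedances already gained are never lost.

\begin{prop} \label{prop:lower2}
If $K \subseteq \Conv(A)$ is weakly convex and $\nv(\pr\overline K) \geq m^{-N}$, then $K$ contains a point $z$ with $\Exc(z)=1$.
\end{prop}

\begin{proof}
The set $\{\Exc=1\}$ is open, so we may replace $K$ by its closure. By \eqref{eq:motion2}, each $Y_j$ is concave along minimising geodesics in $B$. Hence $Y_j \geq -1/2$ on $K$, and the compact sets
\begin{align*}
K_0 := K, \qquad K_j := \{z \in K : Y_1,\ldots,Y_j \geq 1-\rho\}
\end{align*}
are weakly convex. It suffices to show that $K_m$ is nonempty.

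Apply Lemma \ref{lem:sym} to $\co(\pr K)$ with $\lambda=1/m$. We obtain $x_0$ and $S$, and a vector $e \in S$ with $|e| = 1/(2m)$. Put
\begin{align*}
\beta := \frac{1}{4m}, \qquad \lambda_j := 1-3j\beta \geq \frac14, \qquad r_j := \frac{j\rho}{2m} \leq \frac{\rho}{2} \qquad (0 \leq j \leq m).
\end{align*}
We prove by induction that
\begin{align} \label{eq:induct}
x_0+\lambda_jS \subseteq \co(\pr K_j)+r_jB^N .
\end{align}
This holds for $j=0$. Assume that it holds for $j-1$, and let $\cC_j' := \cC_j\cap(x_0+(\lambda_{j-1}-\beta)S)$.

First we show that every $a \in \cC_j'$ is within $r_j$ of $\pr K_j$. The points $a\pm\beta e$ lie in $x_0+\lambda_{j-1}S$ and are $1/(4m^2)$ apart. By the induction hypothesis and Lemma \ref{lem:approx}, there are two points of $K_{j-1}$ whose projections are within $r_{j-1}+5\tau$ of them. Join these points by a minimising geodesic in $K_{j-1}$, and put $\ell := \rho/(4m)$. For small $h$, Lemma \ref{lem:newton} gives $T \geq 1/(10m^2)$ and
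\begin{align*}
|x(t)-a| \leq r_{j-1}+7\tau+1.1\,\ell \leq r_j \qquad \text{whenever } |t-T/2| \leq \ell .
\end{align*}
On this time interval we have $b_j(x)=1$ and $\chi(Y_{j-1})=1$. If $Y_j<1-\rho$ held throughout the interval, then $\Gamma_j=m^{17}$ there, and Lemma \ref{lem:compare}(b) would give
\begin{align*}
Y_j(T/2) \geq -1/2+m^{17}\ell T/4 \geq -1/2+m/160 > 1,
\end{align*}
a contradiction. So the geodesic meets $K_j$ during the interval, and $a$ is within $r_j$ of $\pr K_j$.

Next let $\xi \in x_0+(\lambda_{j-1}-2\beta)S$. The convex set $\xi+\beta S$ lies in $x_0+(\lambda_{j-1}-\beta)S \subseteq B^N$, and its normalised volume is at least $(8m^2)^{-N} \geq m^{-3N}$. By Proposition \ref{prop:layers}(ii) it contains a point of $\cC_j'$. As $S=-S$, we get
\begin{align*}
x_0+(\lambda_{j-1}-2\beta)S \subseteq \co(\cC_j')+\beta S.
\end{align*}
By cancellation, $x_0+\lambda_jS \subseteq \co(\cC_j')$. Together with the previous paragraph, this proves \eqref{eq:induct}. The case $j=m$ shows that $K_m$ is nonempty.
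\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The smallness conditions on $h$ above do not depend on $K$ or on the points $p_i$, so we may fix one $h$ satisfying all of them. For large $n$ we have $\exp(n^{1/40}) \leq 2^{m-3}$. By Lemma \ref{lem:mu}, $\Ric_\mu>0$ and $\mu(A) \geq 1-\exp(-n^{1/40})$.

Let $k \leq \exp(n^{1/40})$, and let $K \subseteq \conv_k(A)$ be convex. By Proposition \ref{prop:upper2}, $K$ has no point of exceedance $1$. Hence $\nv(\pr\overline K)<m^{-N}$ by Proposition \ref{prop:lower2}. Lemma \ref{lem:mu} now gives $\mu(\overline K) \leq (4/m)^N$, which is less than $n^{-n/40}$ for large $n$.
\end{proof}

\end{document}
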